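# Beyond lax idempotence: when algebra structure is a property in an (∞,2)-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abellán and Blom proved that the algebras of a lax-idempotent monad on an (∞,2)-category form a locally full subcategory. We prove this, with a description of the image, for a much larger class of *alternating* monads. These form a strict infinite hierarchy whose first level contains all lax- and oplax-idempotent monads. We also give necessary and sufficient conditions for the conclusion, both for an individual monad and for all monads induced by a given algebra in a monoidal (∞,2)-category.

## 1. Introduction

Let $(T,\eta,\mu)$ be a monad on an (∞,2)-category $\mathcal X$, with free–forgetful adjunction $F\dashv U\colon \mathrm{Alg}_T\to\mathcal X$. We call $U$ a *locally full inclusion* if it is fully faithful on hom-categories and is an inclusion of path components on spaces of objects.

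### Known results

The monad $T$ is *lax-idempotent* if $\mu_x\dashv\eta_{Tx}$ for all $x$. Extending work of Kock [K] and Zöberlein [Z], Abellán and Blom [AB, Theorem A] prove that $U$ is then a locally full inclusion. Its image consists of the objects $x$ for which $\eta_x$ has a reflective left adjoint, and the morphisms satisfying the Beck–Chevalley condition. The dual statement holds for oplax-idempotent monads.

To my knowledge this is the best previous general criterion for (∞,2)-categories. The sequel announced in [AB] also concerns lax idempotence. For strict 2-monads, Kelly and Lack [KL] studied the wider class of *property-like* monads.

### New results

Let $h\mathcal X$ be the ordinary homotopy category of $\mathcal X$. An **action** on $y$ is a homotopy class $b\colon Ty\to y$ with
$$b\,\eta_y\simeq \mathrm{id},\qquad b\,Tb\simeq b\,\mu_y .$$
The pair $(y,b)$ is a **homotopy algebra**. A **homomorphism** $(x,a)\to(y,b)$ is a 1-cell $f$ with $fa\simeq b\,Tf$. These homotopies are only required to exist, and no coherence is imposed. Every algebra $B$ has an underlying homotopy algebra $(UB,U\varepsilon_B)$.

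Number the copies of $T$ in $T^kx$ from the inside by $\langle k\rangle=\{1<\dots<k\}$. Monotone maps $\langle k\rangle\to\langle l\rangle$ induce maps $T^kx\to T^lx$, functorially in $h\mathcal X$. Write $m\colon T^kx\to Tx$ for iterated multiplication. For $P\subseteq\langle k\rangle$, let $\iota_P\colon T^{|P|}x\to T^kx$ insert units at the positions outside $P$.

**Definition.** An **alternation of depth $n$** at $x$ consists of:

- a partition $\langle n+1\rangle=P\sqcup Q$ into nonempty sets;
- 1-cells $s\colon Tx\to T^{|P|}x$ and $t\colon Tx\to T^{|Q|}x$ with $ms\simeq\mathrm{id}\simeq mt$;
- a 2-cell $d\colon\iota_Ps\Rightarrow\iota_Qt$ such that $m\,d$ and $d\,\eta_x$ are invertible.

The monad $T$ is **alternating** if every object admits an alternation. No naturality in $x$ and no bound on the depth is required.

Kock's 2-cell $T\eta_x\Rightarrow\eta_{Tx}$ for a lax-idempotent monad is an alternation of depth 1. So is the reverse 2-cell for an oplax-idempotent monad.

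**Theorem 1.** *If $T$ is alternating, then $U$ is a locally full inclusion. Each object has at most one action. The image of $U$ consists of the objects admitting an action and the homomorphisms between them.*

This contains [AB, Theorem A]; see Remark 4.3.

**Theorem 2.** *For every $n\ge1$ there is a monad with an alternation of depth $n$ at every object, and with no alternation of smaller depth at some object.*

Composites of lax- and oplax-idempotent monads are alternating, in the sense of Proposition 5.1. For example, Theorem 1 applies to the monad for distributive ∞-categories, which is neither lax- nor oplax-idempotent.

Theorem 1 rests on a result about arbitrary monads. Call a homotopy algebra $(y,b)$ **tight** if, for every $x$, the functor
$$E_x\colon\mathcal X(x,y)\to\mathcal X(Tx,y),\qquad g\mapsto b\,Tg,$$
is fully faithful. Call an algebra tight if its underlying homotopy algebra is.

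**Theorem 3.** *Let $T$ be any monad on $\mathcal X$.*

1. *An algebra $B$ is tight if and only if $\mathrm{Alg}_T(A,B)\to\mathcal X(UA,UB)$ is fully faithful for all algebras $A$. The essential image then consists of the homomorphisms.*
2. *Every tight homotopy algebra has a contractible space of lifts to $\mathrm{Alg}_T$.*
3. *$U$ is a locally full inclusion if and only if every algebra is tight and, for any tight actions $a,b$ on the same object $x$, there is a 2-cell $\varphi\colon a\Rightarrow b$ with $\varphi\,\eta_x$ invertible.*

Lax idempotence is defined in [AB] for any algebra $(A,u,\mu)$ in a monoidal (∞,2)-category $\mathcal V$, which we take to be small. A **realization** of $A$ is the monad $A\otimes-$ on a possibly large (∞,2)-category with a left $\mathcal V$-action. We determine exactly which $A$ give a locally full inclusion in every realization. There are two conditions.

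**(Z)** In the homotopy 2-category of $\mathcal V$, consider triples
$$s\colon A\to A\otimes A,\qquad i\colon \mathrm{id}_A\Rightarrow\mu s,\qquad r\colon\mu s\Rightarrow\mathrm{id}_A .$$
A morphism $(s,i,r)\to(s',i',r')$ is a 2-cell $\theta\colon s\Rightarrow s'$ with $i'=(\mu\theta)\circ i$ and $r=r'\circ(\mu\theta)$. The unit isomorphisms and their inverses make $u\otimes\mathrm{id}$ and $\mathrm{id}\otimes u$ into triples. The condition is that these two triples are joined by a zigzag of morphisms.

**(W)** Let $\mathcal W$ be the category of finite words in letters $\alpha,\beta$ and letter-preserving monotone maps. The algebra $A$ defines a functor $w\mapsto A^{\otimes|w|}$. The condition is that the two copies of $\mathrm{id}_A$ indexed by the words $\alpha$ and $\beta$ become equivalent in the ∞-category $\operatorname{colim}_{w\in\mathcal W}\mathcal V(A,A^{\otimes|w|})$.

**Theorem 4.**

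1. *$U$ is locally fully faithful in every realization of $A$ if and only if (Z) holds.*
2. *$U$ is a locally full inclusion in every realization of $A$ if and only if (Z) and (W) hold.*

*In both statements it suffices to test realizations on (2,2)-categories.*

The exact criteria are Theorems 3 and 4. I do not claim that alternation is itself necessary.

## 2. Conventions and quoted results

We enlarge the universe when necessary. We write $h_2\mathcal X$ for the homotopy (2,2)-category and $\mathrm{Map}$ for mapping spaces. Juxtaposition of a 1-cell and a 2-cell is whiskering.

The (∞,2)-category $\mathrm{Alg}_T$ is that of [AB, §3]. Its underlying ∞-category is the usual ∞-category of algebras, so $U$ is conservative. We use the following results.

**(R1) Enriched monadicity** (Heine [He, §1], Stefanich [S, Theorem 7.4.10]). Colimits of $U$-split simplicial objects exist and are enriched colimits. In particular, the bar resolution $A_\bullet\to A$ by free algebras gives $\mathrm{Alg}_T(A,B)\simeq\lim\mathrm{Alg}_T(A_\bullet,B)$.

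**(R2) Linton's theorem for ∞-categories** (Henry–Meadows [HM, §7]). For a monad on an ∞-category, let $\mathcal K$ be the full subcategory of free algebras. If $\Phi$ is a presheaf of spaces on $\mathcal K$ and $\Phi\circ F$ is representable, then $\Phi\simeq\mathrm{Map}(-,B)|_{\mathcal K}$ for some algebra $B$.

**(R3) Enriched Day convolution** (Hinich [Hi]). The presentable (∞,2)-category $\mathrm{Fun}(\mathcal V^{\mathrm{op}},\mathrm{Cat}_\infty)$ has a monoidal structure for which the Yoneda embedding is monoidal. The product preserves colimits and tensors with ∞-categories in each variable.

We also use an elementary observation.

**Lemma 2.1.** *Let $E\colon\mathcal C\to\mathcal D$ be essentially surjective, and let $R\colon\mathcal D\to\mathcal C$ satisfy $RE\simeq\mathrm{id}$. If $ER$ is fully faithful, then $E$ is an equivalence.*

*Proof.* Since $ERE\simeq E$, the functor $ER$ is essentially surjective, hence an equivalence. So $E$ has both a left and a right inverse. ∎

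## 3. Lifting homotopy algebras

For a homotopy algebra $(y,b)$, let $\mathcal H_x\subseteq\mathcal X(Tx,y)$ be the full subcategory of homomorphisms $(Tx,\mu_x)\to(y,b)$.

Ordinary monad theory in $h\mathcal X$ shows that each $b\,Tg$ is a homomorphism, and that $f\simeq b\,T(f\eta_x)$ for $f\in\mathcal H_x$. So $\mathcal H_x$ is the essential image of $E_x$. Naturality of $\eta$ gives $\eta_x^*E_x\simeq\mathrm{id}$. Therefore
$$(y,b)\text{ is tight}\iff \eta_x^*\colon\mathcal H_x\to\mathcal X(x,y)\text{ is an equivalence for all }x. \tag{1}$$

### Proof of Theorem 3

**Part 1.** Under the equivalence $\mathrm{Alg}_T(Fx,B)\simeq\mathcal X(x,UB)$, the functor induced by $U$ is $E_x$. This proves the "if" direction. It also proves the remaining assertions when $A$ is free.

Let $B$ be tight and $A$ arbitrary. By (R1), and because $UA_\bullet\to UA$ is split, the functor $\mathrm{Alg}_T(A,B)\to\mathcal X(UA,UB)$ is the limit of the fully faithful functors
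$$\mathrm{Alg}_T(A_n,B)\to\mathcal X(UA_n,UB).$$
It is therefore fully faithful. A 1-cell lies in its image precisely when its restrictions to all the $UA_n$ are homomorphisms, and every homomorphism has this property. Conversely, every algebra morphism is a homomorphism.

**Part 2.** A lift of $(y,b)$ is a point $(B,\ \phi\colon UB\simeq y)$ of the fibre of $U$ over $y$ such that $\phi$ is a homomorphism.

For $A\in\mathcal K$, let $\Phi(A)\subseteq\mathrm{Map}(UA,y)$ be the union of the components of homomorphisms. These components are preserved by precomposition with algebra morphisms. Hence $\Phi$ is a subfunctor of $\mathrm{Map}(U-,y)$. No coherence for $b$ is needed to define it.

By (1), restriction along $\eta_x$ is a natural equivalence $\Phi(Fx)\simeq\mathrm{Map}(x,y)$. By (R2), there are an algebra $B$ and an equivalence $\theta\colon\mathrm{Map}(-,B)|_{\mathcal K}\to\Phi$. By Yoneda, the composite
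$$\mathrm{Map}(x,UB)\simeq\mathrm{Map}(Fx,B)\xrightarrow{\theta}\Phi(Fx)\simeq\mathrm{Map}(x,y)$$
is induced by an equivalence $\phi\colon UB\to y$. Thus $\theta(g)\,\eta_x\simeq\phi\,Ug\,\eta_x$ for all $g\colon Fx\to B$.

For $A\in\mathcal K$ and $g\colon A\to B$, naturality of $\theta$ now gives
$$\theta(g)\simeq\theta(g)\,U\varepsilon_A\,\eta_{UA}\simeq\theta(g\varepsilon_A)\,\eta_{UA}\simeq\phi\,U(g\varepsilon_A)\,\eta_{UA}\simeq\phi\,Ug .$$
Taking $g=\varepsilon_B$ shows that $\phi\,U\varepsilon_B$ lies in $\mathcal H_{UB}$. Hence
$$\phi\,U\varepsilon_B\simeq b\,T(\phi\,U\varepsilon_B\,\eta_{UB})\simeq b\,T\phi ,$$
so $(B,\phi)$ is a lift.

The space of paths between two lifts $(B,\phi)$ and $(B',\phi')$ is the space of lifts of the homomorphism $\phi'^{-1}\phi$ to an equivalence $B\to B'$. It is contractible by Part 1 and conservativity of $U$. So the space of lifts is contractible.

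**Part 3.** Suppose $U$ is a locally full inclusion. All algebras are tight by Part 1. Two tight actions on $x$ lift by Part 2, and the fibre over $x$ is connected. So the two actions are homotopic.

Conversely, assume the stated conditions. Then $U$ is locally fully faithful by Part 1. For tight actions $a,b$ on $x$, choose $\varphi\colon a\Rightarrow b$ and $\psi\colon b\Rightarrow a$ that become invertible on $\eta_x$.

The 1-cell $a$ is a homomorphism $(Tx,\mu_x)\to(x,a)$. By (1), its endomorphism $\psi\circ\varphi$ is invertible. Likewise $\varphi\circ\psi$ is invertible, so $a\simeq b$. By Part 2, every fibre of $U$ on spaces of objects is empty or contractible. ∎

### Two consequences

For locally fully faithful right adjoints, monadicity can be checked by ordinary category theory.

**Corollary 3.1.** *Let $G\colon\mathcal Y\to\mathcal X$ be a locally fully faithful right adjoint. If $hG\colon h\mathcal Y\to h\mathcal X$ is monadic, then $G$ is monadic.*

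*Proof.* Let $L\dashv G$, let $T=GL$, and let $K\colon\mathcal Y\to\mathrm{Alg}_T$ be the comparison functor. Under $\mathcal Y(Lx,y)\simeq\mathcal X(x,Gy)$, the functor induced by $G$ is $E_x$. So each $Ky$ is tight.

Since $hG$ is monadic, every homotopy algebra is isomorphic to that of some $Ky$, and is therefore tight. By Theorem 3, $U$ is locally fully faithful and $h\mathrm{Alg}_T$ is the category of homotopy algebras. Thus $K$ is locally fully faithful and $hK$ is an equivalence. So $K$ is an equivalence. ∎

A 1-cell $p$ is a *lax epimorphism* if precomposition with $p$ is fully faithful on all hom-categories; see [AESV, LS] for the classical notion.

**Proposition 3.2.** *If every $\mu_x$ is a lax epimorphism, then every homotopy algebra is tight, and hence lifts uniquely to an algebra.*

*Proof.* Fix $(y,b)$ and $x$. Let $\mathcal I\subseteq\mathcal X(T^2x,y)$ be the essential image of the fully faithful functor $\mu_x^*$. Both $\eta_{Tx}^*$ and $(T\eta_x)^*$ are left inverse to $\mu_x^*$. So both restrict to equivalences $\mathcal I\to\mathcal X(Tx,y)$.

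For $f\in\mathcal H_x$ we have $b\,Tf\simeq f\mu_x$, so $E_{Tx}$ maps $\mathcal H_x$ into $\mathcal I$. Since $\eta_{Tx}^*E_{Tx}\simeq\mathrm{id}$, the functor $E_{Tx}$ is fully faithful on $\mathcal H_x$. Hence so is
$$(T\eta_x)^*E_{Tx}\simeq E_x\,\eta_x^* .$$
By Lemma 2.1, $E_x\colon\mathcal X(x,y)\to\mathcal H_x$ is an equivalence. ∎

## 4. Alternating monads

**Lemma 4.1.** *An alternation of depth $n$ at $x$ gives a zigzag from $T\eta_x$ to $\eta_{Tx}$ consisting of equivalences and at most $n$ further 2-cells. All these 2-cells are inverted by $\mu_x$.*

*Proof.* Put $\sigma=\iota_Ps$ and $\tau=\iota_Qt$. For $0\le j\le n+1$, let $c_j\colon T^{n+1}x\to T^2x$ be induced by the map sending $1,\dots,j$ to $1$ and the other elements to $2$. Then
$$\mu_xc_j\simeq m,\qquad c_0\simeq T\eta_x\,m,\qquad c_{n+1}\simeq\eta_{Tx}\,m .$$

Set $\omega_j=\sigma$ for $j\in Q$ and $\omega_j=\tau$ for $j\in P$. The monotone maps defining $c_{j-1}$ and $c_j$ differ only at $j$, so $c_{j-1}\omega_j\simeq c_j\omega_j$.

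For $1\le j\le n$, the 1-cells $c_j\omega_j$ and $c_j\omega_{j+1}$ are either equal or joined by $c_jd$. This 2-cell is inverted by $\mu_x$, because $md$ is invertible. Finally, $c_0\omega_1\simeq T\eta_x$ and $c_{n+1}\omega_{n+1}\simeq\eta_{Tx}$. ∎

**Lemma 4.2.** *If $x$ admits an alternation and $a,b$ are actions on $x$, there is a 2-cell $\varphi\colon a\Rightarrow b$ with $\varphi\,\eta_x$ invertible.*

*Proof.* Put $\gamma_j=a$ for $j\in P$ and $\gamma_j=b$ for $j\in Q$. Define $e_j\colon T^jx\to x$ by $e_0=\mathrm{id}$ and $e_j=\gamma_j\,Te_{j-1}$. Then
$$e_j\,\eta_{T^{j-1}x}\simeq\gamma_j\,\eta_x\,e_{j-1}\simeq e_{j-1}.$$
So inserting a unit at position $j$ deletes $\gamma_j$ from the iterated composite. Associativity of the actions now gives
$$e_{n+1}\iota_P\simeq a\,m,\qquad e_{n+1}\iota_Q\simeq b\,m .$$
Since $ms\simeq\mathrm{id}\simeq mt$, the 2-cell $\varphi=e_{n+1}d$ goes from $a$ to $b$. It is invertible on $\eta_x$ because $d$ is. ∎

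### Proof of Theorem 1

Apply Lemma 4.1 at the object $Tx$ and postcompose with $T\mu_x$. This gives a zigzag in $\mathcal X(T^2x,T^2x)$ between
$$T\mu_x\,T\eta_{Tx}\simeq\mathrm{id}\qquad\text{and}\qquad T\mu_x\,\eta_{T^2x}\simeq\eta_{Tx}\,\mu_x .$$
Its 2-cells are inverted by $\mu_x$, since $\mu_x\,T\mu_x\simeq\mu_x\,\mu_{Tx}$.

Fix $y$, and let $\mathcal I\subseteq\mathcal X(T^2x,y)$ be the full subcategory of 1-cells that factor through $\mu_x$. Precomposition with the zigzag gives natural transformations that are invertible on $\mathcal I$. Thus $\mu_x^*\eta_{Tx}^*\simeq\mathrm{id}$ on $\mathcal I$. By Lemma 2.1, $\mu_x$ is a lax epimorphism.

By Proposition 3.2, every homotopy algebra is tight. Lemma 4.2 and Theorem 3(3) show that $U$ is a locally full inclusion. Theorem 3(1) and (2) then give uniqueness of actions and the description of the image. ∎

**Remark 4.3.** Let $T$ be lax-idempotent. Then [AB, Proposition 4.4] gives an alternation $d\colon T\eta_x\Rightarrow\eta_{Tx}$.

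A reflective left adjoint $a$ of $\eta_x$ is an action, because $a\,Ta$ and $a\mu_x$ are both left adjoint to $T\eta_x\,\eta_x\simeq\eta_{Tx}\eta_x$. Conversely, for an action $a$, the 2-cell $\nu=Ta\,d\colon\mathrm{id}\Rightarrow\eta_xa$ has $\nu\eta_x$ and $a\nu$ invertible. Hence $a$ is a reflective left adjoint of $\eta_x$ [AB, Lemma 1.4].

For reflective adjoints, the existence of a homotopy $fa\simeq b\,Tf$ is equivalent to the Beck–Chevalley condition [AB, Lemma 1.8]. So Theorem 1 specializes to [AB, Theorem A].

## 5. Examples

### Proof of Theorem 2

Give $Z=\{0,\dots,n\}$ the fence order
$$0\sqsubset1\sqsupset2\sqsubset3\sqsupset\cdots,$$
and keep $\le$, $\min$ and $\max$ for the numerical order. Each map $\min(-,r)$ or $\max(-,r)$ either fixes or collapses each edge of the fence. Therefore $\min,\max\colon Z\times Z\to Z$ are monotone for $\sqsubseteq$.

Let $\mathcal X$ be the 2-category of posets $p\colon C\to(Z,\sqsubseteq)$ over $Z$, with maps ordered pointwise. Define
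$$TC=\{(c,z)\in C\times Z: p(c)\le z\},$$
ordered as a subposet of $C\times(Z,\sqsubseteq)$ and lying over $Z$ through $z$. Then
$$T^kC=\{(c,z_1,\dots,z_k): z_0\le z_1\le\dots\le z_k\},\qquad z_0:=p(c).$$
The formulas $\eta(c)=(c,p(c))$ and $\mu(c,z_1,z_2)=(c,z_2)$ define a strict 2-monad. The map $\iota_P$ is an order embedding. Its image is given by $z_j=z_{j-1}$ for all $j\notin P$.

*Existence in depth $n$.* For $1\le j\le n$, let $r_j$ be the even member of $\{j-1,j\}$ and $r'_j$ the odd member. Put $r_0=r'_0=0$ and $r_{n+1}=r'_{n+1}=n$. Both sequences are numerically nondecreasing.

Define $\sigma\colon TC\to T^{n+1}C$ by
$$\sigma(c,z)=(c,z_1,\dots,z_{n+1}),\qquad z_j=\max\bigl(p(c),\min(r_j,z)\bigr).$$
Define $\tau$ in the same way using $r'$. These are monotone sections of $m$. Since $r_j\sqsubseteq r'_j$ for all $j$, there is a 2-cell $d\colon\sigma\Rightarrow\tau$. Both $md$ and $d\eta$ are identities.

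We have $r_j=r_{j-1}$ for odd $j$, and $r'_j=r'_{j-1}$ for even $j$. So $\sigma=\iota_Ps$ and $\tau=\iota_Qt$, where $P$ is the set of even positions and $Q$ the set of odd positions. This is an alternation of depth $n$.

*Minimality.* Let $C$ be a single point over $0$, so that $TC=Z$. Then $T\eta_C(z)=(0,z)$ and $\eta_{TC}(z)=(z,z)$.

By Lemma 4.1, an alternation of depth $l$ joins these maps by a zigzag of length at most $l$. Evaluating at $z=n$ and taking first coordinates gives a zigzag from $0$ to $n$ in the fence. Hence $l\ge n$. ∎

### Mixed composites

**Proposition 5.1.** *Let $j_i\colon S_i\to T$, for $1\le i\le k$, be monad morphisms, with each $S_i$ lax- or oplax-idempotent. Suppose that*
$$\pi=m\circ(j_1\cdots j_k)\colon S_1\cdots S_k\to T$$
*is an equivalence. Then $T$ is alternating.*

*Proof.* By [AB, Proposition 4.4] and its dual, there is a modification $d_i$ between $S_i\eta$ and $\eta S_i$, in one direction or the other, with $\mu d_i$ and $d_i\eta$ invertible. Form their horizontal composite and put
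$$d=(j_1j_1\cdots j_kj_k)\,(d_1\cdots d_k)\,\pi^{-1}.$$
This is a 2-cell between maps $T\to T^{2k}$.

The $j_i$ preserve units. So $d$ goes from $\iota_Ps$ to $\iota_Qs$, where $s=(j_1\cdots j_k)\pi^{-1}$ and the complementary sets $P,Q$ each contain one position from every pair. Clearly $ms\simeq\mathrm{id}$.

The $j_i$ preserve multiplication, so $md$ is a whiskering of the horizontal composite of the $\mu d_i$. Since $\pi^{-1}\eta\simeq\eta\cdots\eta$, the 2-cell $d\eta$ is a whiskering of the horizontal composite of the $d_i\eta$. Both are therefore invertible. ∎

**Example 5.2.** Let $\mathrm{Dist}$ consist of the ∞-categories with finite products distributing over finite coproducts, and the functors preserving both. Let $\Sigma$ and $\Pi$ be the free completions under finite coproducts and finite products. They are lax- and oplax-idempotent, respectively [AB, §9].

If $D$ has finite products, then $\Sigma D$ is closed under finite products in presheaves on $D$, and is distributive. The coproduct-preserving extension of a product-preserving functor from $D$ to a distributive ∞-category again preserves products. So the monad of $\mathrm{Dist}\to\mathrm{Cat}_\infty$ is $T=\Sigma\Pi$.

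The forgetful functors induce monad morphisms $\Sigma\to T\leftarrow\Pi$. The resulting map $\pi_C$ preserves finite coproducts and restricts to the inclusion of $\Pi C$, so it is equivalent to the identity. Thus $T$ is alternating.

For $C=T\varnothing$, the unit $C\to\Sigma\Pi C$ preserves neither the terminal nor the initial object. It is therefore neither a right nor a left adjoint. So $T$ is neither lax- nor oplax-idempotent.

Restriction to $\Sigma$ and $\Pi$ shows that $T$-algebras have finite coproducts and products, and that their morphisms preserve these. The structure map $TC\to C$ of an algebra is an essentially surjective algebra morphism, so $C$ is distributive. Theorem 1 now gives $\mathrm{Alg}_T\simeq\mathrm{Dist}$.

## 6. Proof of Theorem 4

Testing a condition in presheaves, as in Steps 2 and 4, follows Paré's treatment of absolute colimits [P]. Connectedness of categories of factorizations appears in the description of lax epimorphisms of categories in [AESV].

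### Step 1. Under (Z), all homotopy algebras are tight in every realization

Fix objects $x,y$ and 1-cells $f,g\colon T^2x\to y$ that factor through $\mu_x$. By associativity, we may choose equivalences $f\,T\mu_x\simeq f\mu_{Tx}$ and $g\,T\mu_x\simeq g\mu_{Tx}$.

Evaluate a triple $(s,i,r)$ at $Tx$, so that $s\colon T^2x\to T^3x$. It defines a self-map $\Theta_{s,i,r}$ of the space of 2-cells from $f$ to $g$:
$$\mathrm{Map}(f,g)\to\mathrm{Map}(f\,T\mu_x,\ g\,T\mu_x)\simeq\mathrm{Map}(f\mu_{Tx},\ g\mu_{Tx})\xrightarrow{s^*}\mathrm{Map}(f\mu_{Tx}s,\ g\mu_{Tx}s)\to\mathrm{Map}(f,g).$$
The last map is $\gamma\mapsto(gr)\circ\gamma\circ(fi)$.

A morphism $\theta$ of triples gives a natural transformation $s^*\Rightarrow s'^*$. Its naturality, together with the two equations defining a morphism of triples, gives $\Theta_{s,i,r}\simeq\Theta_{s',i',r'}$.

When $i$ and $r$ are invertible, $\Theta_{s,i,r}$ is an equivalence exactly when whiskering with $T\mu_x\,s$ is an equivalence on $\mathrm{Map}(f,g)$. For the triple $\mathrm{id}\otimes u$, the 1-cell $T\mu_x\,s$ is the identity. For $u\otimes\mathrm{id}$, it is $\eta_{Tx}\mu_x$.

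So (Z) implies that $\mu_x^*\eta_{Tx}^*$ is fully faithful on the 1-cells that factor through $\mu_x$. By Lemma 2.1, $\mu_x$ is a lax epimorphism. Proposition 3.2 gives tightness, and Theorem 3(1) shows that $U$ is locally fully faithful.

### Step 2. Local full faithfulness in all (2,2)-realizations implies (Z)

Let $\mathcal M=\mathrm{Fun}(\mathcal V^{\mathrm{op}},\mathrm{Cat}_\infty)$, with the $\mathcal V$-action from (R3) and $T=A\otimes-$. Let $H\in\mathcal M$ be the pointwise homotopy category of the cocomma object of $\mu_*\colon\mathcal V(-,A\otimes A)\to\mathcal V(-,A)$ with itself.

Explicitly, $H(v)$ consists of two copies of $h(\mathcal V(v,A))$, indexed by $0$ and $1$, together with morphisms from the first copy to the second:
$$\mathrm{Hom}(k_0,k'_1)=\int^{s\colon v\to A\otimes A}\mathrm{Hom}(k,\mu s)\times\mathrm{Hom}(\mu s,k').$$
The 1-cells of $\mathcal V$ act by whiskering. In $H(A)$, the set $\mathrm{Hom}(\mathrm{id}_0,\mathrm{id}_1)$ is precisely the set of zigzag classes of triples.

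We first show that $H(\mu)\colon H(A)\to H(A\otimes A)$ is fully faithful. Since $T$ preserves colimits, $U$ is a colimit-preserving functor of presentable ∞-categories [HA, §4.2.3]. Let $R$ be its right adjoint. Put $B=RH$, with action $b$ and counit $e\colon UB\to H$. Consider the functors
$$\Psi_x\colon\mathcal M(x,UB)\to\mathcal M(Tx,H),\qquad g\mapsto e\,b\,Tg .$$

By the two adjunctions, $\Psi_x$ is an equivalence on spaces of objects. Since $T$ preserves tensors, replacing $x$ by $[1]\otimes x$ shows that it is also an equivalence on spaces of arrows. So $\Psi_x$ is an equivalence. Associativity of $b$ and naturality of $\mu$ give
$$\Psi_{Tx}E_x\simeq\mu_x^*\Psi_x .$$

The functor $h_2$ preserves finite products. Hence $\mathcal V$ acts on $h_2\mathcal M$, and $B$ gives an algebra there. By hypothesis and Theorem 3(1), that algebra is tight. So $E_x$, and therefore $\mu_x^*\colon\mathcal M(Tx,H)\to\mathcal M(T^2x,H)$, is fully faithful on homotopy categories. When $x$ is the monoidal unit, Yoneda identifies this functor with $H(\mu)$.

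Now consider the morphism
$$\gamma=[\mathrm{id}_{A\otimes A},\ \mathrm{id}_\mu,\ \mathrm{id}_\mu]\colon\mu_0\to\mu_1$$
in $H(A\otimes A)$. By fullness, $\gamma=H(\mu)(\delta)$ for some $\delta\colon\mathrm{id}_0\to\mathrm{id}_1$. Apply $H(u\otimes\mathrm{id})$ and conjugate by the unit isomorphism $\mu(u\otimes\mathrm{id})\cong\mathrm{id}$. This identifies $\delta$ with the class of the triple $u\otimes\mathrm{id}$. The same argument identifies $\delta$ with the class of $\mathrm{id}\otimes u$. So (Z) holds, and Part 1 is proved.

### Step 3. (Z) and (W) imply that $U$ is a locally full inclusion

Let $a,b$ be actions on an object $x$ in some realization. By Step 1 and Theorem 3, both lift to algebras, and it suffices to prove $a\simeq b$.

By [HA, §4.7.1], the pairs $(v,\ v\otimes x\to x)$ form a monoidal ∞-category $\mathcal V[x]$. The $A$-module structures on $x$ are the lifts of $A$ to an algebra in $\mathcal V[x]$.

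Under concatenation, $\mathcal W$ is the free monoidal ∞-category on two algebras. Indeed, it is the monoidal envelope of the disjoint union of two associative operads [HA, §§2.2.3–2.2.4]. The two structures on $x$ therefore give a functor $\mathcal W\to\mathcal V[x]$ lifting $w\mapsto A^{\otimes|w|}$.

This functor is a cocone $T^{|w|}x\to x$ with components $a$ at $\alpha$ and $b$ at $\beta$. It induces a functor
$$\operatorname{colim}_{w}\mathcal V(A,A^{\otimes|w|})\to\mathcal X(Tx,x)$$
that sends the two copies of $\mathrm{id}_A$ to $a$ and $b$. By (W), $a\simeq b$.

### Step 4. Inclusion in all (2,2)-realizations implies (Z) and (W)

Step 2 gives (Z). By Step 1 and Theorem 3(2), every homotopy algebra in $h_2\mathcal M$ lifts to an algebra. Since the forgetful functor there is an inclusion, each object of $\mathcal M$ has at most one action.

Let $D=\operatorname{colim}_{w}A^{\otimes|w|}$ in $\mathcal M$. Prefixing words by $\alpha$ gives a map
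$$a\colon A\otimes D\simeq\operatorname{colim}_wA^{\otimes|\alpha w|}\to D.$$
The natural transformations $w\to\alpha w$ and $\alpha\alpha w\to\alpha w$ give the unit and associativity homotopies. So $a$ is an action. Prefixing by $\beta$ gives another action $b$, and hence $a\simeq b$.

Restrict this equivalence along the map $A\to A\otimes D$ given by the empty word. It follows that the coprojections $A\to D$ at $\alpha$ and $\beta$ are equivalent in
$$\mathcal M(A,D)\simeq D(A)\simeq\operatorname{colim}_w\mathcal V(A,A^{\otimes|w|}).$$
This is (W). ∎

**Example 6.1.** Condition (W) cannot be omitted. Take $A=(\{0<1\},\max)$ in finite posets with the cartesian product. The zigzag of sections
$$(0,t)\le(t,t)\ge(t,0)$$
proves (Z). But the poset $\{0<1\}$ has two different actions, $\max$ and the projection. So $U$ is locally fully faithful in every realization of $A$, but it is not always an inclusion.
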